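\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{stmt}{}[section]
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}{\bf Corollary.}}{\end{stmt}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}

\title{Rational curves and fibrations on manifolds with split tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H\"oring's theorem that a splitting of the tangent bundle of a uniruled
compact K\"ahler manifold induces almost holomorphic fibrations. An ordinary differential equation
degenerates any free rational curve into one that is tangent to a given direct factor.
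This replaces the Bogomolov--McQuillan theorem, and no integrability hypothesis is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold whose tangent bundle is the direct sum of two holomorphic
subbundles $V_1$ and $V_2$. Beauville \cite{Bea00} asked to what extent such a splitting comes from
a product structure on the universal covering. If $X$ is uniruled the direct factors need not be
integrable \cite[Ex. 2.14]{H07}, but H\"oring discovered that the splitting is still reflected in
the fibres of the rational quotient map. The purpose of this note is to give a simple proof of the

\begin{theorem}
\label{theoremmain}
Let $X$ be a uniruled compact K\"ahler manifold with a splitting $T_X=V_1 \oplus V_2$.
For $i=1,2$ there is an almost holomorphic fibration $\phi_i: X \dashrightarrow Y_i$ with the
following property: its general fibre $F_i$ is rationally connected, lies in a general fibre $Z$
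of the rational quotient map, and satisfies
\[
T_{F_i} = (T_Z \cap V_i|_Z)|_{F_i} \subset V_i|_{F_i}.
\]
\end{theorem}

This is the main theorem of \cite{H08}, where it is proved under the additional hypothesis that one
of the bundles $T_Z \cap V_i|_Z$ is integrable. H\"oring conjectured that the hypothesis is always
satisfied, and later confirmed this when $Z$ is Fano \cite{H26}. The general case was settled in a
recent preprint of OpenAI \cite{OAI26}. So the statement is known, and our contribution is its proof.

The existing proof has two layers. The first is the product theorem \cite[Thm. 1.4]{H07}:
a rationally connected manifold is a product as soon as one direct factor of its tangent bundle is
integrable. It depends on the theorem of Bogomolov and McQuillan on the algebraicity and rational
connectedness of leaves \cite{BM16,KST07}, on global stability for foliations of K\"ahler manifolds,
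and on the theorems of Holmann and Ehresmann. The second layer removes the integrability hypothesis.
In \cite{OAI26} a rational curve is extended from the diagonal to a ``tangent box'', a morphism from
$\PP^1 \times \PP^1$ whose two rulings are tangent to $V_1$ and $V_2$. One solves a Cauchy problem on
the formal neighbourhood of the diagonal, proves that the solution is rational by counting sections,
removes its base points on a resolution, and transports the bundles across the surface.

We replace both layers by one statement about the tangent vector of a curve. Denote by $P_1$ and
$P_2$ the projections onto the direct factors.

\begin{proposition}
\label{propositionlimit}
Let $Z$ be a projective manifold with a splitting $T_Z=V_1 \oplus V_2$, and let $f: \PP^1 \to Z$ be a
morphism such that $f^* T_Z$ is nef. Then there is a morphism $g: \PP^1 \to Z$, tangent to $V_1$, with
\[
g(0)=f(0) \qquad \mbox{and} \qquad g'(0)=P_1 f'(0).
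\]
\end{proposition}

On a product one would write $f=(f_1,f_2)$ and let $t$ tend to $-\infty$ in $(f_1(z), f_2(e^t z))$.
This family is the trajectory of a vector field on the space of rational curves, and the vector
field makes sense for every splitting. We do not need to know that its flow exists for all times.
The Taylor coefficients at $z=0$ solve a triangular system of differential equations, from which one
reads off that they have a limit. The limit series is rational, because rationality in bounded
degree is expressed by the vanishing of determinants.

Standard deformation theory of rational curves then yields the

\begin{theorem}
\label{theoremleaves}
Let $Z$ be a rationally connected projective manifold with a splitting $T_Z=V_1 \oplus V_2$.
Then $V_1$ and $V_2$ are integrable, and all their leaves are compact and rationally connected.
\end{theorem}

Both statements are proved in section \ref{sectioncurves}. In section \ref{sectionquotient} we
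assemble the leaves into the fibrations of theorem \ref{theoremmain}. No result of
\cite{H07,H08,H26,OAI26} is used. In particular the product theorem is no longer an ingredient,
and we recover it as an application in section \ref{sectionproduct}.

Several ideas are borrowed. The closest earlier work is \cite{OAI26}: if $F$ is the tangent box of
$f$, our trajectory is $F(z,e^t z)$ and our limit is $F(z,0)$, so proposition \ref{propositionlimit}
also follows from that construction. What we add is a direct way to the one curve that is needed,
and the observation that this curve also gives the compactness and rational connectedness of the
leaves. Proving integrability on rational curves where the complementary factor is trivial goes back
to \cite[Lemma 3.18]{H07}. It is also the last step of \cite{OAI26}, where the triviality comes, as
it does here, from Bott's partial connection (cf. \cite{Bea00}). The induced splitting of the fibres
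of the rational quotient map, and the use of a space of subvarieties to construct $\phi_i$, are
taken from \cite{H08}.

\section{Notation and basic results}
\label{sectionbasics}

All manifolds are complex and connected. A meromorphic map $X \dashrightarrow Y$ of compact normal
varieties is an almost holomorphic fibration if it restricts to a proper surjective holomorphic map
with connected fibres between dense Zariski open subsets. We allow the fibres to be points; in
theorem \ref{theoremmain} this happens when $T_Z \cap V_i|_Z=0$. All we need to know about the
rational quotient map \cite{Ca04} is that it is an almost holomorphic fibration whose general fibre
is a rationally connected projective manifold.

A morphism $f: \PP^1 \to Z$ to a projective manifold is very free if $f^* T_Z$ is ample. If such a
morphism exists, $Z$ is rationally connected. Conversely a rationally connected projective manifold
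has a very free curve through each of its points, carries no non-zero holomorphic $1$-form, and is
simply connected (\cite[IV.3]{Ko96}, \cite[Ch. 4]{Deb01}).

We fix an affine coordinate $z$ on $\PP^1$. For $x \in Z$ let $H_x$ be the scheme of morphisms
$f: \PP^1 \to Z$ with $f(0)=x$. It is a countable union of quasi-projective schemes. Its tangent
space at $f$ consists of the sections $\sigma$ of $f^* T_Z$ with $\sigma(0)=0$, and it is smooth at
$f$ if $f^* T_Z$ is nef \cite[II.1]{Ko96}. The morphisms
\[
\delta: H_x \to T_{Z,x}, \ f \mapsto f'(0) \qquad \mbox{and} \qquad
\varepsilon: H_x \to Z, \ f \mapsto f(\infty)
\]
have the differentials $\sigma \mapsto \sigma'(0)$ and $\sigma \mapsto \sigma(\infty)$.
Since a vector bundle on $\PP^1$ is a sum of line bundles, we have the

\begin{lemma}
\label{lemmaample}
Let $E$ be a vector bundle on $\PP^1$, and let $\sigma$ run through the global sections of $E$
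that vanish at $0$. The following are equivalent: $E$ is ample; the derivatives $\sigma'(0)$ fill
the fibre $E_0$; the values $\sigma(\infty)$ fill the fibre $E_\infty$. $\square$
\end{lemma}

We say that $g: \PP^1 \to Z$ is tangent to a subbundle $V \subset T_Z$ if $dg$ maps $T_{\PP^1}$
into $g^* V$. Constant maps are allowed.

\begin{lemma}
\label{lemmabott}
Suppose that $T_Z=V_1 \oplus V_2$. A morphism $g: \PP^1 \to Z$ is tangent to $V_1$ if and only if
$g^* V_2$ is trivial.
\end{lemma}

{\bf Proof.}
If $g^* V_2$ is trivial, the map $P_2 \circ dg: \sO_{\PP^1}(2) \to g^* V_2$ is zero.

For the converse, set $\nabla_\xi \eta := P_2 [\xi,\eta]$ for local sections $\xi$ of $V_1$ and
$\eta$ of $V_2$. This satisfies the Leibniz rule in $\eta$, and it is $\sO_Z$-linear in $\xi$ because
$P_2 \xi=0$. So in a local frame of $V_2$ it is given by a matrix $A$ of sections of $V_1^*$, and a
change of frame $h$ replaces $A$ by $h^{-1} A h + h^{-1} dh|_{V_1}$. If $g$ is tangent to $V_1$, the
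matrices of $1$-forms $A \circ dg$ therefore define a holomorphic connection on $g^* V_2$.
A holomorphic connection on a curve is flat, and $\PP^1$ is simply connected, so $g^* V_2$ is
trivial. $\square$

\medskip

To pass from compact leaves to a fibration we use three classical theorems.
\begin{itemize}
\item Reeb's local stability theorem \cite[Ch. IV]{CLN85}: a compact simply connected leaf of a
regular holomorphic foliation has arbitrarily small neighbourhoods $U$ with a proper holomorphic
submersion $U \to B$ onto a ball whose fibres are leaves.
\item The irreducible components of the reduced Douady space of a compact K\"ahler manifold are
compact \cite[Thm. 5.3]{Fu78}.
\item A compact variety that is a meromorphic image of a compact K\"ahler manifold is bimeromorphic
to a compact K\"ahler manifold \cite{Va89}.
\end{itemize}

\section{Rational curves tangent to a direct factor}
\label{sectioncurves}

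This section contains the heart of the argument. We first construct the limit curve, then we deform
it to sweep out a leaf.

\medskip

{\bf Proof of proposition \ref{propositionlimit}.}
Set $x:=f(0)$.

{\it Step 1. A deformation of $f$.}
The vector field $z \partial_z$ is holomorphic on $\PP^1$ and vanishes at $0$. So for $h \in H_x$ the
section $P_2 \, dh(z \partial_z)$ of $h^* T_Z$ is a tangent vector to $H_x$ at $h$. This defines a
holomorphic vector field near the smooth point $f \in H_x$. Let $f_t$ be its trajectory with
$f_0=f$, defined for $t$ in a small disc. We have $\partial_t f_t = P_2 (z \partial_z f_t)$, hence
\begin{equation}
\label{equationtangent}
\partial_t f_t \in V_2 \qquad \mbox{and} \qquad z \partial_z f_t - \partial_t f_t \in V_1.
\end{equation}

{\it Step 2. The Taylor coefficients have a limit.}
Embed $Z$ in $\PP^N$ so that $x$ is the origin of an affine chart $\C^N$. Choose linear forms
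$u=(u^1, \ldots, u^{\rk V_1})$ and $v=(v^1, \ldots, v^{\rk V_2})$ on $\C^N$ that are local
coordinates on $Z$ at $x$, with $V_{1,x}=\{dv=0\}$ and $V_{2,x}=\{du=0\}$. Near $x$ we then have
\[
V_2 = \{ du = \alpha \, dv \}, \qquad V_1 = \{ dv = \beta \, du \},
\]
where $\alpha$ and $\beta$ are matrices of holomorphic functions vanishing at $x$.

If $w$ is a holomorphic function (or a vector or matrix of such) near $x$, we write
\[
w(f_t(z)) = \sum_{k \geq 0} w_k(t) z^k.
\]
Then $w_0=w(x)$, and $w_k$ is a polynomial with constant coefficients in the entries of
$u_1, v_1, \ldots, u_k, v_k$. Comparing the coefficients of $z^k$ in (\ref{equationtangent}) gives,
for $k \geq 1$,
\begin{eqnarray}
\label{equationu}
\dot u_k &=& \sum_{j=1}^{k-1} \alpha_{k-j} \, \dot v_j,
\\
\label{equationv}
k v_k - \dot v_k &=& \sum_{j=1}^{k-1} \beta_{k-j} \, (j u_j - \dot u_j),
\end{eqnarray}
where the dot stands for $d/dt$. The right hand sides involve only the $u_j, v_j$ with $j<k$.

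Let $I$ be the vector space spanned by the functions $t^m e^{nt}$ with integers $m \geq 0$ and
$n \geq 1$. Then $R:= \C \oplus I$ is a ring of entire functions, and $I$ is an ideal that contains
the derivatives of all elements of $R$. By elementary integration
\[
\dot y \in I \ \Rightarrow \ y \in R, \qquad \mbox{and} \qquad
k y - \dot y \in R \ \Rightarrow \ y \in R \quad (k \geq 1).
\]
Suppose that $u_j$ and $v_j$ have entries in $R$ for $j<k$. Then the right hand side of
(\ref{equationu}) has entries in $I$, and that of (\ref{equationv}) has entries in $R$. So by
induction all the $u_k$ and $v_k$, hence all the $w_k$, have entries in $R$.

Letting $t$ tend to $-\infty$ along the real axis defines a homomorphism of $\C$-algebras
$R \to \C$, $y \mapsto \bar y$, with kernel $I$. Let $\gamma$ be the formal arc at $x$ with
coordinates $\sum \bar u_k z^k$ and $\sum \bar v_k z^k$. Then $w(\gamma(z))= \sum \bar w_k z^k$ for
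every $w$. All derivatives tend to zero, so (\ref{equationv}) becomes
\[
k \bar v_k = \sum_{j=1}^{k-1} \bar \beta_{k-j} \, j \bar u_j.
\]
This says that $dv = \beta \, du$ along $\gamma$, that is $\gamma$ is tangent to $V_1$. For $k=1$ our
equations give $u_1(t)=u_1(0)$ and $v_1(t)=e^t v_1(0)$, so $\gamma'(0)=P_1 f'(0)$.

{\it Step 3. The limit is a rational curve.}
We use Kronecker's criterion. A formal series $a=\sum a_k z^k$ is a quotient of two polynomials of
degree at most $d$ if and only if there is a polynomial $q=\sum_{j=0}^d q_j z^j \neq 0$ such that
$qa$ has no terms of degree greater than $d$. This means that the linear system
\[
\sum_{j=0}^d a_{k-j} \, q_j = 0 \qquad (k>d)
\]
has a non-zero solution, i.e. that all the minors of size $d+1$ of its matrix vanish.

Let $d$ be the degree of $f_t^* \sO_{\PP^N}(1)$, which does not depend on $t$, and let $w$ be a
linear form on $\C^N$. For small $t$ the function $w \circ f_t$ is a quotient of polynomials of
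degree at most $d$. So the minors formed with the $w_k(t)$ vanish for small $t$, and thus are zero in
$R$. Hence the minors formed with the $\bar w_k$ vanish, and $w \circ \gamma$ is a rational function.
Applying this to the entries of $u$ and $v$, we see that $\gamma$ converges. Applying it to the
coordinates of $\C^N$, we see that $\gamma$ extends to a morphism $g: \PP^1 \to Z$.
Finally $P_2 \circ dg$ vanishes near $0$, hence everywhere. $\square$

\medskip

{\bf Proof of theorem \ref{theoremleaves}.}
By symmetry it is enough to treat $V_1$, and we may assume that $r:= \rk V_1>0$.
Let $x \in Z$ be any point.

{\it Step 1. There is a $g \in H_x$ with $g^* V_1$ ample and $g^* V_2$ trivial.}
Let $H \subset H_x$ be the Zariski open set of morphisms that pull back $V_2$ to a trivial bundle.
By lemma \ref{lemmabott} these are exactly the morphisms tangent to $V_1$, so
$\delta(H) \subset V_{1,x}$.

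The very free curves form a non-empty open subset of $H_x$, on which $\delta$ is a submersion by
lemma \ref{lemmaample}. Their tangent vectors at $0$ thus form a non-empty open subset of $T_{Z,x}$.
By proposition \ref{propositionlimit} its projection to $V_{1,x}$, which is again open, is contained
in $\delta(H)$. As a set, $H$ is a countable union of smooth locally closed subvarieties. So by
Sard's theorem the differential of $\delta$ has image containing $V_{1,x}$ at some point $g \in H$.
Since $g^* V_2$ is trivial, a section of $g^* T_Z$ that vanishes at $0$ is a section of $g^* V_1$.
Now lemma \ref{lemmaample} shows that $g^* V_1$ is ample.

{\it Step 2. Integrability.}
The $\sO_Z$-linear map $\wedge^2 V_1 \to V_2$, $\xi \wedge \eta \mapsto P_2[\xi,\eta]$, pulls back
under $g$ to a map from a sum of line bundles of positive degree to a trivial bundle. So it vanishes
at $g(0)=x$. As $x$ is arbitrary, $V_1$ is integrable.

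{\it Step 3. The leaf through $x$.}
The morphisms $h \in H$ with $h^* V_1$ ample form a smooth Zariski open subset of $H_x$. Let $H'$ be
its connected component through $g$, and let $S \subset Z$ be the Zariski closure of
$\varepsilon(H')$. By lemma \ref{lemmaample} the differential of $\varepsilon$ at any $h \in H'$ has
image $V_{1,h(\infty)}$. By generic smoothness $S$ is therefore an irreducible variety of dimension
$r$ whose tangent space at a general point is $V_1$.

Let $U \subset Z$ be a Frobenius chart for $V_1$. The transverse coordinates are constant on each
irreducible component of $S \cap U$, so this component is contained in a plaque. It is closed in $U$
and has dimension $r$, so it is the whole plaque. Thus $S \cap U$ is a locally finite disjoint union
of plaques, which shows that $S$ is smooth and is a compact leaf. The curve $g$ is tangent to $V_1$
and $g(\infty) \in S$, so $g(\PP^1) \subset S$. Hence $S$ is the leaf through $x$, and it is
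rationally connected because $g^* T_S = g^* V_1$ is ample. $\square$

\section{The rational quotient map}
\label{sectionquotient}

We now apply theorem \ref{theoremleaves} to the fibres of the rational quotient map. The passage
from leaves to a meromorphic map is a routine argument, which we give after the main proof.

\medskip

{\bf Proof of theorem \ref{theoremmain}.}
On a dense Zariski open subset $X^0 \subset X$ the rational quotient map is a proper submersion
$X^0 \to Q$ with rationally connected projective fibres. Such a fibre $Z$ has trivial normal bundle
and no non-zero holomorphic $1$-form, so the composition
\[
T_Z \hookrightarrow T_X|_Z \stackrel{P_i}{\longrightarrow} T_X|_Z \longrightarrow N_{Z/X}
\]
is zero. Thus $P_1$ and $P_2$ restrict to complementary projections of $T_{X^0/Q}$. Their images
$W_i = T_{X^0/Q} \cap V_i|_{X^0}$ are subbundles, and $T_Z = W_1|_Z \oplus W_2|_Z$ for every
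fibre $Z$.

The bracket of two vertical vector fields can be computed fibre by fibre. So theorem
\ref{theoremleaves} shows that $W_i$ is integrable and that its leaves are rationally connected
projective manifolds. In particular they are simply connected. By lemma \ref{lemmafibration} below
there is an almost holomorphic fibration $\phi_i: X \dashrightarrow Y_i$ whose general fibre $F_i$ is
a leaf of $W_i$. This leaf lies in a fibre $Z$, and
$T_{F_i} = W_i|_{F_i} = (T_Z \cap V_i|_Z)|_{F_i}$. $\square$

\begin{lemma}
\label{lemmafibration}
Let $X^0$ be a dense Zariski open subset of a compact K\"ahler manifold $X$, and let
$W \subset T_{X^0}$ be an integrable subbundle with a compact simply connected leaf $F$.
Then there is an almost holomorphic fibration from $X$ onto a compact K\"ahler manifold whose
general fibre is a leaf of $W$.
\end{lemma}

{\bf Proof.}
By Reeb's theorem the leaves near $F$ are the fibres of a proper submersion onto a ball $B$ of
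dimension $c:= \dim X - \rk W$. In particular $N_{F/X}$ is trivial, so the tangent space
$H^0(F,N_{F/X})$ of the Douady space of $X$ at $[F]$ has dimension $c$. The classifying map from $B$
to the Douady space is injective. Hence this space is smooth of dimension $c$ at $[F]$ and, after
shrinking, $B$ is an open neighbourhood of $[F]$.

Let $D$ be the irreducible component of the reduced Douady space that contains $B$; it is compact.
The smooth points of $D$ that parametrise smooth subspaces contained in $X^0$ form a Zariski open
subset $D^0 \supset B$. The universal family $\Gamma^0 \to D^0$ is a proper submersion with connected
base and a connected fibre. So all its fibres are connected, and $\Gamma^0$ is a connected manifold
of dimension $\dim X$. Let $\Gamma \subset D \times X$ be its closure, which is an irreducible
component of the universal family over $D$, and let $p: \Gamma \to X$ and $q: \Gamma \to D$ be the
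projections.

The natural map $T_{\Gamma^0/D^0} \to p^* (T_{X^0}/W)$ vanishes over $B$, hence on all of $\Gamma^0$.
So every point of $D^0$ parametrises a leaf. Distinct leaves are disjoint, so $p|_{\Gamma^0}$ is
injective, hence an open embedding. Since $\Gamma$ is compact and
$\dim (\Gamma \setminus \Gamma^0) < \dim X$, the map $p$ is bimeromorphic. Its fibres are connected
by Zariski's main theorem, so $p(\Gamma^0)$ is the complement of the analytic set
$p(\Gamma \setminus \Gamma^0)$. On this Zariski open set the meromorphic map $q \circ p^{-1}$ is a
proper submersion onto $D^0$ whose fibres are leaves. It remains to replace $D$ by a bimeromorphic
compact K\"ahler manifold and to shrink $D^0$ accordingly. $\square$

\medskip

{\bf Remark.}
The maximality of the rational quotient played no role. Theorem \ref{theoremmain} holds, with the
same proof, for any almost holomorphic fibration with rationally connected general fibre $Z$.

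\section{An application to rationally connected manifolds}
\label{sectionproduct}

The product theorem of \cite{H07}, in the unconditional form of \cite{OAI26}, is a direct
consequence of theorem \ref{theoremleaves}.

\begin{corollary}
Let $Z$ be a rationally connected projective manifold with a splitting $T_Z=V_1 \oplus V_2$.
Then there is an isomorphism $Z \simeq Z_1 \times Z_2$ that identifies $V_i$ with
$p_{Z_i}^* T_{Z_i}$ for $i=1,2$.
\end{corollary}

{\bf Proof.}
By theorem \ref{theoremleaves} all the leaves of $V_{3-i}$ are compact and simply connected.
By Reeb's theorem the space of these leaves is a compact complex manifold $Z_i$, and the quotient map
$\pi_i: Z \to Z_i$ is a submersion with $\ker d\pi_i = V_{3-i}$. Since $Z$ is simply connected and
$\pi_i$ has connected fibres, $Z_i$ is simply connected. The map
$(\pi_1,\pi_2): Z \to Z_1 \times Z_2$ is a local isomorphism of compact manifolds. So it is a
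covering of a simply connected manifold, hence an isomorphism. $\square$

\end{document}
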